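\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Co}{\mathcal C}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Nf}{\mathcal N}
\newcommand{\Mm}{\mathcal M^-_{\lambda,\Lambda}}
\newcommand{\Mp}{\mathcal M^+_{\lambda,\Lambda}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\parindent=0pt

\title[Sign-changing solutions in cones]{Sign-changing solutions of Pucci and Isaacs equations in planar and circular cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all homogeneous solutions, with no sign condition, of positively homogeneous uniformly elliptic equations in planar cones, and all axially symmetric ones in circular cones of any dimension. In the plane they are computed from a linear ODE. We prove that every solution with at most polynomial growth is asymptotic to one of them, and that this fails in dimension $n\geq3$ without symmetry. As applications, we obtain Liouville theorems of every order and the optimal interior regularity for Pucci's equations in the plane.
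\end{abstract}
\maketitle

\section{Introduction}

This paper describes the solutions, of arbitrary sign, of the problem
\begin{equation}\label{P}
F(D^2u)=0\ \hbox{ in }\Co,\qquad u=0\ \hbox{ on }\partial\Co\setminus\{0\},
\end{equation}
where $\Co\subset\R^n$ is a cone with vertex at the origin.

Fix $\Lambda\geq\lambda>0$ and put $\omega=\Lambda/\lambda$. Pucci's operators $\Mp(M)$ and $\Mm(M)$ are the maximum and the minimum of ${\rm tr}(AM)$ over the symmetric matrices with $\lambda I\leq A\leq\Lambda I$. We always assume that
\begin{equation}\label{F}
\Mm(M-N)\leq F(M)-F(N)\leq\Mp(M-N),\qquad F(tM)=tF(M)\quad(t\geq0).
\end{equation}
Neither convexity nor differentiability is required. We write $\rho=|x|$ and work in either of two settings.
\begin{itemize}
\item[(P)] $n=2$, $\theta$ is the polar angle, and $\Co=\{0<\theta<\Theta\}$ with $0<\Theta<2\pi$.
\item[(A)] $n\geq3$, $\theta=\arccos(x_n/\rho)$, and $\Co=\{\theta<\Theta\}$ with $0<\Theta<\pi$. The operator $F$ is invariant under the orthogonal maps which send the $x_n$-axis onto itself, and functions on $\Co$ depend only on $\rho$ and $\theta$.
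\end{itemize}
Pucci's operators are thus covered in every dimension.

Homogeneous solutions of constant sign for Pucci's operators were constructed by Miller \cite{Mi} in circular cones, and by Oddson \cite{O} in the plane. Our starting point is the main theorem of Leoni \cite{Le}, which gives explicit formulas for these four solutions, and explicit equations for their exponents, when $n=2$. It was later applied to the thin obstacle problem in \cite{CFR}. For general operators and cones, Armstrong, Sirakov and Smart \cite{ASS} proved that there are exactly four homogeneous solutions of constant sign, up to positive factors. They also showed that these describe the behavior at the vertex of positive solutions, and of singular solutions which are bounded on one side.

We extend the theorem of \cite{Le} by removing the restrictions on the sign, on the operator and on the homogeneity of the solution. In both settings, the homogeneous solutions of \eqref{P} form two sequences $U_k^\pm$, $k\in\mathbb Z\setminus\{0\}$, whose degrees $\alpha_k^\pm$ are ordered by $k$ (Theorem \ref{hom}). The previously known ones correspond to $k=\pm1$. In the plane, the angular equation of any operator \eqref{F} reduces to a linear system (Theorem \ref{lin}). For Pucci's operators and even $k$, the exponents are algebraic functions of $\omega$ and $\Theta$ (Corollary \ref{even}).

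The main result is Theorem \ref{main}. It says that every nontrivial solution which is bounded by some power of $\rho$ near the vertex satisfies
$$
u=c\,U_k^\sigma+O\big(\rho^{\alpha_k^\sigma+\delta}\big)\qquad\hbox{as }\rho\to0
$$
for some $k$, some sign $\sigma$ and some $c,\delta>0$. The same holds at infinity. Theorem \ref{spiral} shows that, without symmetry assumptions, this statement is false in every dimension $n\geq3$. We do not know whether symmetry can be dropped for Pucci's operators themselves, and we obtain no closed formula for the exponents when $n\geq3$.

We give two applications. Theorem \ref{liou} parametrizes all polynomially bounded solutions of \eqref{P}, with as many parameters as for the Laplacian. Theorem \ref{reg} shows that the solutions of Pucci's equations in the plane have H\"older regularity of order
$$
2+\frac{2}{\sqrt{9-8\kappa^2}-1},\qquad\kappa=\frac{\Lambda-\lambda}{\Lambda+\lambda},
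$$
and no better in general. In particular they are of class $C^3$. For comparison, planar Bellman equations with two linear operators have $C^{2,1}$ solutions \cite{CDS}, and Fern\'andez-Real \cite{FR} has recently shown that $C^{2,1}$ regularity fails with three operators.

We use no monotonicity formula, and count nodal domains instead. Deducing convergence from a count of sign changes is an idea from one-dimensional parabolic equations \cite{Ma}, which Chen, Matano and V\'eron \cite{CMV} applied to singularities of semilinear equations in the plane. We combine it with a growth lemma of Landis type \cite{La} and with the planar theory of Bers and Nirenberg \cite{BN}. The linearization is an instance of the classical hodograph method, and Theorem \ref{reg} is an analogue of the theorem of Iwaniec and Manfredi \cite{IM} on $p$-harmonic functions.

Section 2 classifies the homogeneous solutions. Section 3 contains the asymptotic theorem and the counterexample, and Section 4 the applications.

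\section{Homogeneous solutions}

For an open interval $I\subset(0,\infty)$, let $\Co_I=\{x\in\Co:|x|\in I\}$. A \emph{solution in} $\Co_I$ is a viscosity solution of $F(D^2u)=0$ which vanishes continuously on the lateral boundary. We regard it as a function on the planar sector $(\rho,\theta)\in I\times[0,\Theta]$. In case (A), the Cartesian coordinates of this sector are $s=\rho\sin\theta$ and $z=x_n$, and $\{\theta=0\}$ is called the axis. In case (P) there is no axis.

Solutions are $C^2$ at interior points off the axis. In case (P) this is Nirenberg's theorem \cite{N}. In case (A), $u$ is $C^{1,\gamma}$ by \cite[Corollary 5.7]{CC}, and it solves the planar equation $F\big(D^2_{s,z}u\oplus(u_s/s)I_{n-2}\big)=0$. Viewing $u_s/s$ as a given H\"older function, one applies \cite{N} and \cite[Theorem 8.1]{CC}.

Let $\Sc(I)$ be the class of continuous functions $w$ on $\Co_I$ which vanish continuously on the lateral boundary, belong to $W^{2,2}_{\rm loc}$ in the open planar sector, and satisfy
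\begin{equation}\label{S}
\Mm(D^2w)\leq0\leq\Mp(D^2w)\quad\hbox{in }\Co_I
\end{equation}
in the viscosity sense. Differences of solutions belong to $\Sc(I)$, by \cite[Theorem 5.3]{CC}. The strong maximum principle and Harnack's inequality hold in this class. We set
$$
M_w(r)=\max_\theta|w(r,\theta)|,\qquad\Nf w(r)=-w_\theta(r,\Theta),
$$
and we call $\Nf w$ the \emph{flux} of $w$. A \emph{nodal domain} of $w$ in a set is a component of the part of that set where $w\neq0$. We shall use three standard facts.
\smallskip

(F1) \emph{Unique continuation.} Off the axis, $w\in\Sc(I)$ is a strong solution of a linear uniformly elliptic equation $a^{ij}w_{ij}+b^iw_i=0$ in the plane, with locally bounded measurable coefficients. The same holds for its odd reflection across a lateral side. Indeed, the solution of the reflected Dirichlet problem in a small disc is odd by uniqueness, so it agrees with $w$. By \cite{BN}, such functions satisfy local $W^{2,2}$ and $C^{1,\gamma}$ estimates, and their critical points are isolated unless they are constant. Thus, if $w\not\equiv0$, the zeros of $\Nf w$ are isolated. Moreover, by Sard's theorem in one variable, the restriction of $w$ to almost every arc $\rho={\rm const}$, or line $s={\rm const}$, has only simple zeros off the axis.
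\smallskip

(F2) \emph{Compactness.} A locally bounded sequence in $\Sc(I)$ has a subsequence converging to an element of $\Sc(I)$. The convergence is locally uniform, and locally $C^1$ off the axis, up to the lateral boundary. This follows from (F1) and, near the axis, from the Krylov--Safonov estimate.
\smallskip

(F3) \emph{Growth in thin sets.} If $v\geq0$ is continuous and $\Mp(D^2v)\geq0$ in $B_r(x)$, then \cite[Theorem 4.8]{CC} gives
$$
v(x)\leq C\,r^{-n}\,|\{v>0\}\cap B_r(x)|\,\sup_{B_r(x)}v,\qquad C=C(n,\lambda,\Lambda).
$$
We apply this to $|w|$ restricted to a nodal domain and extended by zero.
\smallskip

We begin with the homogeneous elements of $\Sc((0,\infty))$, which need not be solutions.

\begin{lemma}\label{res}
Let $V=\rho^\alpha\phi(\theta)\in\Sc((0,\infty))$, $V\not\equiv0$. Then $\alpha\neq0$, the zeros of $\phi$ in $[0,\Theta]$ are simple and finite in number, and $\phi(0)\neq0$ in case {\rm(A)}. Moreover, there is $\eps(V)=\eps(-V)>0$ such that, if $w\in\Sc((r/4,4r))$ and
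\begin{equation}\label{close}
\sup_{\Co_{(1/4,4)}}|c\,w(rx)-V(x)|<\eps(V)\quad\hbox{for some }c>0,
\end{equation}
then:
\begin{itemize}
\item[(i)] $w(r,\cdot)$ has simple zeros and the same sequence of signs as $\phi$;
\item[(ii)] from each nodal interval $J$ of $w(r,\cdot)$ there starts a radial segment, on which $w\neq0$, ending at a point where $|w|>\max_{\bar J}|w(r,\cdot)|$. It ends on $\rho=2r$ if $\alpha>0$, and on $\rho=r/2$ if $\alpha<0$.
\end{itemize}
\end{lemma}

\begin{proof}
The strong maximum principle excludes $\alpha=0$. A double zero off the axis would give a ray of critical points, contrary to (F1). If $\phi(0)=0$ in case (A), then $\phi$ takes both signs in every interval $(0,\eps)$, by the strong maximum principle. So it has arbitrarily short nodal intervals. This contradicts (F3), applied with radius $1/2$ at a point of the unit sphere where $|\phi|$ attains its maximum over such an interval.

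As the supremum in \eqref{close} tends to zero, $c\,w(r\,\cdot)$ tends to $V$ locally in $C^1$ off the axis, by (F2). This gives (i), and the nodal intervals converge to those of $\phi$. For (ii), use the ray on which $|\phi|$ attains its maximum over the corresponding interval.
\end{proof}

When \eqref{close} holds, we say that $w$ \emph{resembles $V$ at $r$}. This property is stable under small uniform perturbations of $w$ within $\Sc$. We denote by $k(V)$ the number of nodal intervals of $\phi$. We denote by $Z(w,r)$ the largest number of points $\theta_1<\theta_2<\cdots$ at which $w(r,\cdot)$ is nonzero with alternating signs.

\begin{lemma}\label{count}
Let $w\in\Sc(I)$, $w\not\equiv0$, be continuous on $Q=[a,b]\times[0,\Theta]$, where $(a,b)\subset I$ and $0<2a\leq b$. Let $m$ be the number of sign changes of $\Nf w$ in $(a,b)$.
\begin{itemize}
\item[(a)] $m+1\leq Z(w,a)+Z(w,b)$.
\item[(b)] If $w$ resembles at $a$ some $V$ of positive degree, then $k(V)+m\leq Z(w,b)$.
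\item[(c)] If $w$ resembles at $b$ some $V$ of negative degree, then $k(V)+m\leq Z(w,a)$.
\item[(d)] The hypotheses of {\rm(b)} and {\rm(c)} cannot hold together.
\item[(e)] If $w$ resembles $\sigma V$ at $a$ and $\sigma'V$ at $b$, with $\sigma,\sigma'\in\{\pm1\}$, then $m=0$ and $\sigma=\sigma'$.
\end{itemize}
\end{lemma}

\begin{proof}
On each nodal domain in $Q$, the maximum of $|w|$ is attained on $\rho=a$ or on $\rho=b$. Take points of the side $\theta=\Theta$, in order, at which the flux has alternating signs. Each is joined to one of the two arcs by a path on which, apart from its first point, $w$ has the sign of the flux. Consecutive paths are disjoint. By the Jordan curve theorem, their endpoints are ordered along the rest of $\partial Q$. This proves (a).

In case (b), Lemma \ref{res}(ii) shows that the maximum over a nodal domain is never attained on $\rho=a$. So all nodal domains reach $\rho=b$. Going along the arc $\rho=a$ and then along the side $\theta=\Theta$, we meet $k(V)+m$ alternating signs, and we argue as before. Case (c) is symmetric. If both hypotheses held, $\max_Q|w|$ could be attained on neither arc, which gives (d). In case (e), $Z(w,a)=Z(w,b)=k(V)$, so (b) or (c) gives $m=0$. Comparing the fluxes at $a$ and $b$ then gives $\sigma=\sigma'$.
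\end{proof}

In the polar frame, the Hessian of $\rho^\alpha\phi(\theta)$ is $\rho^{\alpha-2}$ times
$$
\begin{pmatrix}\alpha(\alpha-1)\phi&(\alpha-1)\phi'\\(\alpha-1)\phi'&\phi''+\alpha\phi\end{pmatrix}\oplus(\alpha\phi+\phi'\cot\theta)I_{n-2}.
$$
By \eqref{F}, the equation for $\phi$ can therefore be written as
\begin{equation}\label{ode}
\phi''=\Phi(\theta,\alpha,\phi,\phi'),
\end{equation}
for $\theta\in\R$ in case (P) and $\theta\in(0,\pi)$ in case (A). Here $\Phi$ is continuous, and Lipschitz in $(\phi,\phi')$ locally uniformly in $(\theta,\alpha)$.

\begin{theorem}\label{hom}
Assume {\rm(P)} or {\rm(A)}. For each $k\in\mathbb Z\setminus\{0\}$ and each sign $\sigma$, problem \eqref{P} has a homogeneous solution $U_k^\sigma$ whose degree $\alpha_k^\sigma$ has the sign of $k$, and whose angular part has $|k|$ nodal intervals, the first of sign $\sigma$. It is unique up to a positive factor, and there are no other nontrivial homogeneous solutions. Moreover, $\alpha_k^\sigma<\alpha_l^{\sigma'}$ whenever $k<l$.
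\end{theorem}

\begin{proof}
\emph{Existence.} Fix the sign of the degree. We may take $\sigma=+$, since $-F(-M)$ satisfies the same assumptions as $F$. For $0<\tau\leq\Theta$, consider the cone defined with $\tau$ in place of $\Theta$. By \cite[Theorems 1 and 2]{ASS}, it carries a positive homogeneous solution whose degree $\alpha(\tau)$ has the chosen sign, and this solution is unique up to a factor. In case (A), uniqueness makes it symmetric. Normalize its angular part by $\max_{[0,\tau]}\phi_\tau=1$, and continue $\phi_\tau$ up to $\Theta$ by \eqref{ode}.

If $\phi_\tau$ has no zero in an interval of length $\delta$, Harnack's inequality along the middle ray gives $|\alpha(\tau)|\leq C(\delta)$. In particular, $\alpha(\tau)$ is locally bounded. By H\"older estimates up to the boundary and by uniqueness, $\alpha(\tau)$ and the normalized solution depend continuously on $\tau$; a limit of degree zero is excluded by the strong maximum principle. By interior estimates and \eqref{ode}, $\phi_\tau$ is then continuous in $\tau$ with values in $C^1_{\rm loc}((0,\Theta])$. As $\tau\to0$, (F3) gives $|\alpha(\tau)|\to\infty$, so the number of zeros of $\phi_\tau$ tends to infinity.

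Let $\vartheta_\tau(\theta)$ be the continuous argument of $\phi_\tau'+i\phi_\tau$ with $\vartheta_\tau(\tau)=\pi$. Its derivative equals $1$ at each zero of $\phi_\tau$. Hence $\vartheta_\tau(\Theta)$ is continuous in $\tau$, equals $\pi$ at $\tau=\Theta$, and tends to $+\infty$ as $\tau\to0$. A value of $\tau$ with $\vartheta_\tau(\Theta)=|k|\pi$ gives $U_k^+$.

\emph{Uniqueness and order.} By Lemma \ref{res}, every nontrivial homogeneous solution is of some type $(k,\sigma)$. Let $U_1,U_2$ be two of them, with degrees $\alpha_1,\alpha_2$ of the same sign.

If $0<\alpha_1<\alpha_2$, then $U_1-U_2$ resembles $U_1$ at small radii and $-U_2$ at large radii. Lemma \ref{count}(b) gives $k(U_1)\leq k(U_2)$, with strict inequality if the two fluxes have the same sign. The same follows from Lemma \ref{count}(c) if $\alpha_2<\alpha_1<0$.

Let $\alpha_1=\alpha_2$. If the fluxes have the same sign, then $U_1-tU_2$ has zero flux for some $t>0$, so it vanishes. If they have opposite signs, then $V_t=tU_1-(1-t)U_2\not\equiv0$ for $0\leq t\leq1$, and $k(V_t)$ is constant by Lemma \ref{res}. In either case,
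\begin{equation}\label{comb}
k(t_1U_1-t_2U_2)=k(U_1)=k(U_2)\quad\hbox{if }t_1,t_2\geq0\hbox{ and }t_1U_1\not\equiv t_2U_2.
\end{equation}
These facts give the order of the degrees. They also give uniqueness, since $(k,\sigma)$ determines the sign of the flux.
\end{proof}

We now integrate \eqref{ode} in the plane. Let $e_\psi=(\cos\psi,\sin\psi)$ and $e_\psi^\perp=(-\sin\psi,\cos\psi)$. By \eqref{F}, there is a unique $q(\psi)\in[1/\omega,\omega]$ such that
$$
A(\psi)=e_\psi\otimes e_\psi-q(\psi)\,e_\psi^\perp\otimes e_\psi^\perp
$$
is a zero of $F$. The function $q$ is Lipschitz and $\pi$-periodic, and every zero of $F$ is a nonnegative multiple of some $A(\psi)$. For $\alpha=1$ and $\alpha=2$, the solutions of \eqref{ode} come from linear functions and quadratic forms, since these realize all initial data.

\begin{theorem}\label{lin}
Assume {\rm(P)} and let $\alpha\notin\{0,1,2\}$. Let $x:\R\to\R^2$ be a nontrivial solution of the linear system
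\begin{equation}\label{sys}
(\alpha-2)A(\psi)\,x'=A'(\psi)\,x.
\end{equation}
Then $\psi\mapsto\arg x(\psi)$ is a bi-Lipschitz map of $\R$ onto $\R$, and
\begin{equation}\label{par}
\phi(\arg x(\psi))=\frac{x(\psi)\cdot A(\psi)x(\psi)}{\alpha(\alpha-1)\,|x(\psi)|^\alpha}
\end{equation}
defines a solution of \eqref{ode}. Every nontrivial solution of \eqref{ode} has this form.
\end{theorem}

\begin{proof}
At a point of differentiability of $A$, and for any $t\in\R$, the matrix $B=A'+tA$ is the limit of $(e^{th}A(\psi+h)-A(\psi))/h$. So $\Mm(B)\leq0\leq\Mp(B)$. Since $e_\psi^\perp\cdot Be_\psi=1+q$, we get $|By|\geq\|B\|\,|y|/\omega\geq|y|/\omega$ for all $y$. Minimizing in $t$ gives $|Ay\wedge A'y|\geq|y|^2/\omega^2$. This quadratic form is positive at $y=e_\psi$, hence positive definite. As $\det A=-q$, system \eqref{sys} gives
\begin{equation}\label{turn}
(2-\alpha)\,q\;x\wedge x'=Ax\wedge A'x\geq|x|^2/\omega^2,
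\end{equation}
which proves the first assertion.

On the universal cover of $\R^2\setminus\{0\}$, let $p$ be the $(\alpha-1)$-homogeneous vector field with $p(x(\psi))=Ax/(\alpha-1)$. It is locally Lipschitz. At $x(\psi)$, for almost every $\psi$,
$$
Dp\,x=Ax,\qquad Dp\,x'=\frac{A'x+Ax'}{\alpha-1}=Ax'.
$$
Thus $Dp(rx(\psi))=r^{\alpha-2}A(\psi)$, which is continuous and symmetric. The function $u(y)=y\cdot p(y)/\alpha$ therefore satisfies $Du=p$ and $F(D^2u)=0$. Its angular part is \eqref{par}.

Conversely, let $U=\rho^\alpha\phi$, where $\phi\not\equiv0$ solves \eqref{ode}. Then $D^2U(y)y=(\alpha-1)DU(y)\neq0$. Since $\alpha\neq2$, any ray contains a point $y$ at which $D^2U(y)=A(\psi_0)$ for some $\psi_0$. Solve \eqref{sys} with $x(\psi_0)=y$. The resulting $u$ has the same value and gradient as $U$ at $y$, so $u=U$ by uniqueness for \eqref{ode}.
\end{proof}

For Pucci's operators the system is elementary. With $\kappa=\frac{\omega-1}{\omega+1}$, and for $c<1$, $c\neq-1$, define
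$$
\mu_c=\sqrt{1+\kappa^2(c^2-1)},\qquad\mathfrak a(c)=\frac{2\mu_c}{\mu_c+c}.
$$

\begin{corollary}\label{even}
Let $n=2$ and $F=\mathcal M^\pm_{\lambda,\Lambda}$. For $\alpha=\mathfrak a(c)$, every nontrivial solution of \eqref{ode} has period $\pi|1+c|$, with two zeros per period. In particular,
$$
\alpha_k^+=\alpha_k^-=\mathfrak a\Big(\frac{2\Theta}{k\pi}-1\Big)\qquad\hbox{for every even }k\neq0.
$$
\end{corollary}

\begin{proof}
It suffices to treat $\Mm$, for which $q=1/\omega$. If $c=0$, then $\alpha=2$ and the claim is clear. Otherwise $\alpha\notin\{0,1,2\}$. Put $\psi=(2-\alpha)t$ and $x=Xe_\psi+Ye_\psi^\perp$. Then \eqref{sys} becomes
$$
\dot X=-(\alpha-1+1/\omega)\,Y,\qquad\dot Y=(\alpha-1+\omega)\,X.
$$
Since $\mu_c^2-c^2=(1-\kappa^2)(1-c^2)$, the numbers $\alpha$, $\mu_c+c$ and $1+c$ have a common sign $\epsilon$. Moreover,
$$
(\alpha-1+1/\omega)(\alpha-1+\omega)=(\alpha-2)^2+\frac{4(\alpha-1)}{1-\kappa^2}=\nu^2,\qquad\nu=\frac2{|\mu_c+c|},
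$$
and both factors on the left have sign $\epsilon$. In time $\pi/\nu$, the vector $(X,Y)$ turns monotonically through the angle $\epsilon\pi$ into its opposite, and $x\cdot Ax=X^2-Y^2/\omega$ vanishes twice. Meanwhile $\arg x$ increases by $\pi(2-\alpha)/\nu+\epsilon\pi=\pi|1+c|$. The last assertion follows from rotation invariance and Theorem \ref{hom}.
\end{proof}

\begin{remark}
{\rm Let $F=\Mm$ and $n=2$, and let $U_k^\sigma$ have $n_+$ positive and $n_-$ negative nodal intervals. Applying \cite[Theorem 2.4]{Le} in each of them gives $2n_+g_\omega(\alpha_k^\sigma)+2n_-h_\omega(\alpha_k^\sigma)=\Theta$, with the functions $g_\omega,h_\omega$ of that paper. This covers odd $k$ as well.}
\end{remark}

\section{Asymptotic behavior of general solutions}

We need three lemmas. The first is a unique continuation property at the axis, where (F1) does not apply.

\begin{lemma}\label{axis}
In case {\rm(A)}, a nontrivial solution in $\Co_I$ cannot vanish on a segment of the axis.
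\end{lemma}

\begin{proof}
We first construct a solution which oscillates along the axis. For $R\geq1$, let $P$ be the solution of $F(D^2P)=0$ in $\{s<R\}$ which is $2\pi$-periodic in $z$ and equals $-\cos z$ on $\{s=R\}$. It is symmetric by uniqueness, and $|P|\leq1$. The function $d(s,z)=P(s,\pi-z)-P(s,z)$ is a difference of solutions. It vanishes for $z=\pm\pi/2$ and equals $2\cos z$ for $s=R$, so it is positive for $|z|<\pi/2$. By barriers, $d(R-c_0,0)\geq1$ for a small $c_0>0$ independent of $R$. A Harnack chain then gives
\begin{equation}\label{osc}
P(0,\pi)-P(0,0)\geq e^{-C_0R},\qquad C_0=C_0(n,\lambda,\Lambda).
\end{equation}

Suppose the lemma fails. After a translation and a rescaling, $u$ is a nontrivial symmetric solution near $\{s\leq1,\ |z|\leq2\}$, with $|u|\leq1$ and $u(0,z)=0$. By (F1), we can fix $h\in(0,1)$, as small as we like, such that $u(h,\cdot)$ has only simple zeros in $[-2,2]$. There are then $K\in\mathbb N$ and $\delta\in(0,1)$ such that any function within $\delta$ of $u(h,\cdot)$ in $C^1([-2,2])$ changes sign at most $K$ times. For large $N$, take $R=Nh$ and set
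$$
w(s,z)=u(s,z)-\frac{\delta}{4N}\Big(P(Ns,Nz)-\frac{P(0,0)+P(0,\pi)}2\Big)
$$
on the rectangle $[0,h]\times[-2,2]$. This function satisfies Pucci's inequalities \eqref{S}, and it changes sign at most $K$ times on $s=h$. At the points $(0,z_j)$, where $z_j=j\pi/N\in[-1,1]$, it has alternating signs, and $|w|\geq\frac\delta{8N}e^{-C_0Nh}$ by \eqref{osc}.

Let $\Omega_j$ be the nodal domain containing $(0,z_j)$. Each $\Omega_j$ reaches $s=h$ or $|z|=2$, by the maximum principle. They are distinct, since a path in $\Omega_i=\Omega_l$ from $(0,z_i)$ to $(0,z_l)$, with $i<l$, would enclose $\Omega_{i+1}$. Join each $(0,z_j)$ within $\Omega_j$ to one of these three sides, choosing $s=h$ whenever possible. As in Lemma \ref{count}, the endpoints are ordered, so at most $K+1$ of them lie on $s=h$. For large $N$, at least $N/2$ of the domains therefore avoid $s=h$. One of these, $\Omega_j$, has planar area at most $8h/N$.

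Let $v=|w|$ in $\Omega_j$ and $v=0$ elsewhere. Then $\Mp(D^2v)\geq0$ in the slab $|z|<2$. Put $H(z)=\max_sv(s,z)$. On every interval, $H$ attains its maximum at an endpoint. So $H$ is nondecreasing on $[z_j,2]$ or nonincreasing on $[-2,z_j]$. The two cases are alike, and we assume the first.

Divide $[1,2]$ into $J$ intervals of length $2r=1/J$. Over at least half of them, $\Omega_j$ has area at most $16h/(NJ)$. Each orbit of the rotations about the axis meets a ball of radius $r$ in a set of $(n-2)$-dimensional measure at most $Cr^{n-2}$. Hence, at the midpoint $\zeta$ of such an interval, (F3) gives
$$
H(\zeta)\leq C\,\frac{hJ}N\,H(\zeta+r).
$$
Take $J=\lfloor c_1N/h\rfloor$, where $c_1=c_1(n,\lambda,\Lambda)>0$ makes this factor at most $1/2$. Then
$$
2\geq H(2)\geq2^{J/2}\,\frac\delta{8N}\,e^{-C_0Nh}.
$$
If $h$ was chosen with $2C_0h^2<c_1\log2$, this fails as $N\to\infty$.
\end{proof}

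Call $b$ a \emph{regular radius} of $w$ if $w(b,\cdot)$ has only simple zeros and, in case (A), $w(b,0)\neq0$. By (F1), a nontrivial $w\in\Sc(I)$ has regular radii, provided that in case (A) it is not identically zero on the axis.

\begin{lemma}\label{fin}
Let $w\in\Sc((0,1))$ satisfy $w=O(\rho^{-L})$ as $\rho\to0$, for some $L$. In case {\rm(A)}, assume that $w$ is not identically zero on the axis. Then $\Nf w$ does not change sign near $0$. The same holds at infinity if $w\in\Sc((1,\infty))$ and $w=O(\rho^L)$.
\end{lemma}

\begin{proof}
We may assume $w\not\equiv0$. Let $b$ be a regular radius, and consider the nodal domains in $(0,b]\times[0,\Theta]$. Finitely many meet $\rho=b$. Suppose that $J$ others exist, and let $v_1,\dots,v_J$ be the restrictions of $|w|$ to them, extended by zero. By the maximum principle, each $M_{v_i}$ is nonincreasing, and hence positive near $0$. In the annulus $r/2<\rho<3r/2$, at least half of these domains have volume at most $Cr^n/J$. For these, (F3) gives $M_{v_i}(r)\leq(C/J)M_{v_i}(r/2)$. Thus, if $J\geq C$,
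$$
\prod_iM_{v_i}(r/2)\geq(J/C)^{J/2}\prod_iM_{v_i}(r)
$$
for all small $r$. The growth bound forces $J\leq C4^L$. So there are finitely many nodal domains.

Suppose that the flux has alternating signs at an infinite sequence $b>r_1>r_2>\cdots$. Two of the points $(r_i,\Theta)$ and $(r_l,\Theta)$, with $i<l$, can then be joined through one nodal domain. This path encloses the nodal domain adjacent to $(r_{i+1},\Theta)$, contrary to the maximum principle. The proof at infinity is the same.
\end{proof}

The last lemma is a form of the selection of P\'olya peaks in function theory.

\begin{lemma}\label{peak}
Let $w\in\Sc((0,1))$, $w\not\equiv0$, and suppose that $\beta=\liminf_{r\to0}\frac{\log M_w(r)}{\log r}$ is finite. Then, for some $r_j\to0$, the functions $w(r_jx)/M_w(r_j)$ converge to a nontrivial $W\in\Sc((0,\infty))$ with $|W|\leq\rho^\beta$.
\end{lemma}

\begin{proof}
By the maximum principle and (F1), $M_w$ has at most one zero. So $g(t)=\log M_w(e^{-t})+\beta t$ is continuous on some $[t_*,\infty)$, and $\limsup_{t\to\infty}g(t)/t=0$. Given $\delta>0$, we have $g(t)\leq\delta t/8+C_\delta$, and $g(T)\geq-\delta T/8$ for arbitrarily large $T$. Let $t_0$ maximize $g(t)-\delta|t-T|$. Then $\delta|t_0-T|\leq g(t_0)-g(T)$, so $t_0\geq T/2$ for large $T$. Also $g(t)\leq g(t_0)+\delta|t-t_0|$ for all $t\geq t_*$. With $r=e^{-t_0}$, this reads
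$$
M_w(\rho r)\leq M_w(r)\,\rho^\beta\max(\rho,1/\rho)^\delta\qquad\hbox{for }\rho r\leq e^{-t_*}.
$$
Let $\delta\to0$ and $T\to\infty$, and apply (F2).
\end{proof}

\begin{theorem}\label{main}
Assume {\rm(P)} or {\rm(A)}. Let $u\not\equiv0$ be a solution in $\Co_{(0,1)}$ such that $u=O(\rho^{-L})$ as $\rho\to0$, for some $L$. Then there are $k\in\mathbb Z\setminus\{0\}$, a sign $\sigma$ and constants $c,\delta>0$ such that
$$
u=c\,U_k^\sigma+O\big(\rho^{\alpha_k^\sigma+\delta}\big)\qquad\hbox{as }\rho\to0.
$$
Likewise, a nontrivial solution in $\Co_{(1,\infty)}$ with $u=O(\rho^L)$ satisfies $u=c\,U_k^\sigma+O(\rho^{\alpha_k^\sigma-\delta})$ as $\rho\to\infty$, for some $k,\sigma$ and $c,\delta>0$.
\end{theorem}

\begin{proof}
We treat the vertex. At infinity, one exchanges small and large radii, and positive and negative degrees.

\emph{Step 1: $u$ does not vanish to infinite order.} By Lemma \ref{axis}, $u$ has a regular radius $b$. Let $V=U_k^+$ with $k>Z(u,b)$. For small $\eps>0$ we have $Z(u-\eps V,b)=Z(u,b)$. If $u=o(\rho^{\alpha_k^+})$, then $u-\eps V$ resembles $-V$ at small radii, contrary to Lemma \ref{count}(b). So Lemma \ref{peak} applies, and $u(r_jx)/M_u(r_j)$ converges to a solution $U\not\equiv0$ in $\Co$. We may assume $r_{j+1}\leq r_j/2$.

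\emph{Step 2: $U$ is homogeneous.} Fix $\mu\in(0,1)$. By Lemma \ref{axis}, Lemma \ref{fin} applies to $u$, and also to $u(\mu x)-tu(x)$ for all $t>0$ with at most one exception. Passing to the limit, neither $\Nf U(r)$ nor $\Nf U(\mu r)-t\,\Nf U(r)$ changes sign on $(0,\infty)$. Hence $\Nf U(\mu r)/\Nf U(r)$ equals a constant $t(\mu)\geq0$ on the dense set where it is defined. By (F1), $U(\mu x)=t(\mu)U(x)$. The function $t$ is positive, continuous and multiplicative, so $U$ is homogeneous of some degree $\alpha$.

\emph{Step 3: $\Nf u/\Nf U$ has a positive finite limit.} Let $c_j=M_u(r_j)/r_j^\alpha$ and fix $\eta\in(0,1)$. For all large $j$, and all $t>0$ with $|t-c_j|\geq\eta c_j$, the function $u-tU$ resembles ${\rm sign}(c_j-t)\,U$ at $r_j$. By Lemma \ref{count}(e), the intervals $((1-\eta)c_j,(1+\eta)c_j)$ must intersect pairwise for large $j$. Thus $\log c_j$ is a Cauchy sequence, and $c_j\to c\in(0,\infty)$. Now take $t=(1\pm\eta)c$. The same lemma shows that $\Nf(u-tU)$ keeps the sign of $\mp\Nf U$ near $0$. Hence $\Nf u/\Nf U\to c$. Replacing $U$ by $cU$, we assume $c=1$.

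\emph{Step 4: $u-U=o(\rho^\alpha)$.} Let $Q(r)=M_u(r)/r^\alpha$. We know that $Q(\rho r_j)\to M_U(1)$ locally uniformly in $\rho>0$. Suppose that $Q$ is unbounded near $0$, and let $s_j$ maximize $Q$ on $[r_j,r_1]$. Then $Q(s_j)\to\infty$, $s_j\to0$ and $s_j/r_j\to\infty$. The functions $u(s_jx)/M_u(s_j)$ are bounded by $\rho^\alpha$ on sets exhausting $\Co$, so a subsequence has a nontrivial limit. By Step 3 this limit has zero flux, contrary to (F1). So $Q$ is bounded. Every limit of $r^{-\alpha}u(rx)$ as $r\to0$ is a solution with the same flux as $U$, and so equals $U$.

\emph{Step 5: the rate.} Let $w=u-U$, and suppose that $w=O(\rho^{\alpha+\delta})$ fails for every $\delta>0$. Then Lemma \ref{peak} applies with $\beta=\alpha$. Along a new sequence, $w(r_jx)/M_w(r_j)\to W\not\equiv0$, with $|W|\leq\rho^\alpha$. Put $\eps_j=M_w(r_j)/r_j^\alpha$, so that $\eps_j\to0$. For every $t\in\R$,
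$$
W-tU=\lim_{j\to\infty}\frac{\big(u-(1+t\eps_j)U\big)(r_jx)}{M_w(r_j)}\in\Sc((0,\infty)).
$$
The function $f=\Nf W/\Nf U$ is bounded, by the gradient estimate. Lemma \ref{fin} applies to $W-tU$ for all $t$ but at most one. So $f$ has limits $t_0$ at $0$ and $t_\infty$ at $\infty$. By (F1) and (F2), $r^{-\alpha}W(rx)$ tends to $t_0U$ as $r\to0$, and to $t_\infty U$ as $r\to\infty$.

Suppose that one of these two numbers is nonzero, with sign $\sigma$. Then $W$ resembles $\sigma U$ at some radius, and hence $w$ resembles $\sigma U$ at some radius $b$. So does $w-\eps\sigma U=u-(1+\eps\sigma)U$ for small $\eps>0$. By Step 4, this function resembles $-\sigma U$ at all small radii, contrary to Lemma \ref{count}(e).

Therefore $t_0=t_\infty=0$. For $t\neq0$, the function $W-tU$ resembles $-{\rm sign}(t)\,U$ at all small and all large radii. By Lemma \ref{count}(e), $f\leq t$ for all $t>0$ and $f\geq t$ for all $t<0$. So $f\equiv0$ and $W\equiv0$, a contradiction.

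Finally, $U$ is a positive multiple of some $U_k^\sigma$, by Theorem \ref{hom}.
\end{proof}

A growth assumption is needed even for the Laplacian, as ${\rm Im}\exp\big((x_1+ix_2)^{-\pi/\Theta}\big)$ shows. We now prove that the planar theorem does not extend to higher dimensions without symmetry. As in \cite{NTV}, the operator is built from the Hessians of a given function.

\begin{theorem}\label{spiral}
Let $n\geq3$ and $\Lambda>\lambda$. There are an operator $F$ satisfying \eqref{F} and a solution $u$ of \eqref{P} in a half-space, with $|u|\leq\rho^3$, such that $r\mapsto r^{-3}u(r\,\cdot)$ is a nonconstant periodic function of $\log r$. In particular, $u$ is not asymptotic to any homogeneous function, at $0$ or at $\infty$.
\end{theorem}

\begin{proof}
It suffices to take $n=3$, since one can add the Laplacian in the remaining variables. Let $\zeta=x_1+ix_2$, let $\tau>0$ be small, and set
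$$
u_\varphi(x)=x_3\,{\rm Re}\big(e^{i\varphi}\zeta^2|x|^{i\tau}\big),\qquad\varphi\in S^1=\R/2\pi\mathbb Z.
$$
Then $u_0(rx)=r^3u_{\tau\log r}(x)$. So it is enough to find $F$ which vanishes at $D^2u_\varphi(x)$ whenever $|x|=1$ and $x_3>0$.

The quantities $\xi=\partial_3\partial_\zeta u_\varphi$ and $\eta=\partial_\zeta^2u_\varphi$ are linear functions $\xi(M),\eta(M)$ of the Hessian $M$. On the unit sphere,
$$
\xi=e^{i\varphi}\zeta+\tau a,\qquad\eta=x_3(e^{i\varphi}+\tau b),\qquad\Delta u_\varphi=\tau x_3d,
$$
where $a,b,d$ are smooth in $(x,\varphi,\tau)$. Consider the map
$$
(x,\varphi)\mapsto(y,\varphi'),\qquad y=\big(\xi,\ x_3|e^{i\varphi}+\tau b|\big)\in\mathbb C\times\R,\quad\varphi'=\arg(e^{i\varphi}+\tau b).
$$
For $\tau=0$, the induced map $(x,\varphi)\mapsto(y/|y|,\varphi')$ is a diffeomorphism of the compact manifold $S^2\times S^1$. It remains one for small $\tau$, with uniform $C^1$ bounds on its inverse. Therefore $\Delta u_\varphi=\tau y_3T(y,\varphi')$, where $T$ is $0$-homogeneous in $y$ and is bounded in $C^1(S^2\times S^1)$ uniformly in $\tau$. Define
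$$
G(\xi,\eta)=\tau|\eta|\,T\big((\xi,|\eta|),\arg\eta\big),\qquad G(\xi,0)=0.
$$
This function is continuous and positively homogeneous on $\mathbb C^2$, and $|DG|\leq C\tau$ where $\eta\neq0$. So it is $C\tau$-Lipschitz. The operator ${\rm tr}\,M-G(\xi(M),\eta(M))$ vanishes at the required matrices and has ellipticity constants $1\pm C'\tau$. For small $\tau$, a multiple of it satisfies \eqref{F}.
\end{proof}

\section{Some applications}

\subsection{Liouville theorems of every order}

For $k\geq1$, let $\overline\alpha_k=\max_\sigma\alpha_k^\sigma$ and $\underline\alpha_k=\min_\sigma\alpha_{-k}^\sigma$, and put $\overline\alpha_0=\underline\alpha_0=0$. For $l,k\geq0$, let $E_{l,k}$ be the set of solutions of \eqref{P} such that
$$
|u|\leq C\big(\rho^{\underline\alpha_l}+\rho^{\overline\alpha_k}\big)\quad\hbox{for some }C.
$$
By Theorem \ref{main}, every solution which is polynomially bounded at $0$ and at $\infty$ lies in some $E_{l,k}$.

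\begin{theorem}\label{liou}
Assume {\rm(P)} or {\rm(A)}. Let $I_1,\dots,I_{l+k}\subset(0,\infty)$ be disjoint compact intervals of positive length. Then
$$
Tu=\Big(\int_{I_1}\Nf u,\ \dots,\ \int_{I_{l+k}}\Nf u\Big)
$$
defines a bijection from $E_{l,k}$ onto $\R^{l+k}$.
\end{theorem}

\begin{proof}
If $w\in\Sc$ is nontrivial and $Tw=0$, then by (F1) its flux takes both signs in each $I_i$. So it changes sign at least $l+k$ times.

\emph{Injectivity.} Let $u,v\in E_{l,k}$ be distinct, with $Tu=Tv$. For $t$ near $1$, the function $w=tu-v$ is nontrivial and its flux has $m\geq l+k$ sign changes. Choose $t$ so that the leading terms given by Theorem \ref{main} cancel at neither end. Then $w$ resembles a homogeneous $V_0$ at all small radii, and a homogeneous $V_\infty$ at all large radii. By Theorem \ref{hom} and \eqref{comb}, $k(V_0)\leq l$ if $V_0$ has negative degree, and $k(V_\infty)\leq k$ if $V_\infty$ has positive degree. Whatever the signs of the degrees, Lemma \ref{count}(a)--(d) gives $m+1\leq l+k$, a contradiction.

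\emph{Surjectivity.} We may assume $l+k\geq1$. Let $g=\theta(\Theta-\theta)$ in case (P), and $g=\Theta^2-\theta^2$ in case (A). For large $R$, consider the solution in $\Co_{(1/R,R)}$ with boundary values $g(\theta)p_1(\theta^2)$ on $\rho=1/R$ and $g(\theta)p_2(\theta^2)$ on $\rho=R$. Here $p_1,p_2$ are polynomials of degrees less than $l$ and $k$ respectively.

Composing with $T$ gives a continuous, positively homogeneous map of $\R^{l+k}$ into itself. It is injective by Lemma \ref{count}(a), since a difference $w$ of two such solutions has $Z(w,1/R)\leq l$ and $Z(w,R)\leq k$. By invariance of domain its image contains a neighborhood of $0$, so it is onto. Given $y\neq0$, let $u_R$ be the solution of this kind with $Tu_R=y$.

Fix $L>\max(\overline\alpha_k,-\underline\alpha_l)$. Let $N_R$ be the maximum of $M_{u_R}(r)/(r^L+r^{-L})$ on $[1/R,R]$, attained at $r_R$. We claim that $r_R$ stays in a compact subset of $(0,\infty)$ as $R\to\infty$.

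Suppose that $r_R\to\infty$ along a sequence. A subsequence of $u_R(r_Rx)/M_{u_R}(r_R)$ converges in $\Co_{(0,1)}$ to a solution $v$ with $|v|\leq\rho^L$ and $M_v(1)=1$. The last equality holds even if $R/r_R$ is bounded. In that case the outer data lie in a bounded subset of a fixed finite-dimensional space, so the sequence is equicontinuous up to the outer boundary. By Theorem \ref{main}, $v$ resembles at small radii a homogeneous solution $V$ of degree at least $L$, and so $k(V)>k$. For large $R$, $u_R$ also resembles $V$ at some radius less than $R/4$. Lemma \ref{count}(b) gives $Z(u_R,R)>k$, which is false. The case $r_R\to0$ is excluded in the same way, and the claim follows.

Thus a subsequence of $u_R/N_R$ converges to a solution $u\not\equiv0$ of \eqref{P}, with $|u|\leq\rho^L+\rho^{-L}$. If its leading term at infinity has positive degree, that term has at most $k$ nodal intervals, by Lemma \ref{count}(b) applied to $u_R$. If its leading term at $0$ has negative degree, that term has at most $l$, by Lemma \ref{count}(c). So $u\in E_{l,k}$. Finally, $Tu=\lim y/N_R$, and $Tu\neq0$ by injectivity. Hence $T$ maps a positive multiple of $u$ to $y$.
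\end{proof}

\subsection{Optimal regularity for Pucci's equations in the plane}

For $j\geq2$, let $a_j=\mathfrak a(2/j-1)$. By Corollary \ref{even}, each of Pucci's equations has a solution $V_j=\rho^{a_j}\phi_j(\theta)$ in $\R^2\setminus\{0\}$, where $\phi_j$ has period $2\pi/j$ and has $2j$ simple zeros on the circle. Since $c/\mu_c$ increases with $c$,
$$
2=a_2<a_3=2+\frac2{\sqrt{9-8\kappa^2}-1}<a_4<\cdots.
$$

\begin{theorem}\label{reg}
Let $\Lambda>\lambda$, so that $a_3>3$. Write $a_3=m+\gamma$, with $m\in\mathbb N$ and $0<\gamma\leq1$. Every viscosity solution of $\mathcal M^\pm_{\lambda,\Lambda}(D^2u)=0$ in a planar domain belongs to $C^{m,\gamma}_{\rm loc}$. This is optimal: $V_3$ is a solution in $\R^2$ which, near $0$, is neither $C^{m+1}$ nor $C^{m,\gamma'}$ for any $\gamma'\in(\gamma,1]$.
\end{theorem}

\begin{proof}
Write $\partial w=w_{x_1}-iw_{x_2}$. If $w$ is a difference of solutions, then $w\in C^2$ and Pucci's inequalities make $\partial w$ quasiregular. We use the following facts from \cite{AIM}. Near each of its zeros, a nonconstant quasiregular map is a positive power of a quasiconformal map; in particular, its zeros have positive index. Quasiconformal maps are locally quasisymmetric. A nonconstant locally uniform limit of $K$-quasiconformal maps is quasiconformal.

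Fix a point of the domain and take it as the origin. Subtracting an affine function, we assume $u(0)=0$, $Du(0)=0$ and $u\not\equiv0$. Near a disc $\overline{B_{r_0}}$ we then have $\partial u=\chi^{j-1}$, where $j\geq2$, $\chi$ is quasiconformal and $\chi(0)=0$. We claim that
\begin{equation}\label{two}
C^{-1}|x|^{a_j-1}\leq|Du(x)|\leq C|x|^{a_j-1}\quad\hbox{near }0.
\end{equation}

We have $(x_1+ix_2)\,\partial V_j=\rho^{a_j}(a_j\phi_j-i\phi_j')$. This function never vanishes, and it crosses the imaginary axis $2j$ times along a circle, always counterclockwise. So $\partial V_j$ has winding number $j-1$ on circles about $0$, as does $\partial u$. Moreover, any nonzero gradient at any point $x\neq0$ is attained by $cV_j\circ O$, for some $c>0$ and some rotation $O$.

By quasisymmetry, the values of $|Du|$ on each small circle are uniformly comparable. Suppose the upper bound in \eqref{two} fails. Choose $x_*\in B_{r_0}\setminus\{0\}$ where $|Du|/|x|^{a_j-1}$ is very large, and choose $V=cV_j\circ O$ with $DV(x_*)=Du(x_*)$. Then $c$ is large, so $|DV|>|Du|$ on $\partial B_{r_0}$. On the other hand, $|Du|>|DV|$ on some circle $\partial B_r$ with $r<|x_*|$. Thus $\partial(u-V)$ has winding number $j-1$ on both circles and a zero between them, which is impossible. The lower bound is proved in the same way, with the inequalities reversed.

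If $j=2$, that is, if $Du$ is injective near $0$, then \eqref{two} gives $D^2u(0)\neq0$. This matrix has eigenvalues of opposite signs, so the operator is smooth near it. By Schauder theory, $u$ is smooth near $0$.

Let $j\geq3$ and $u_r(x)=r^{-a_j}u(rx)$. By \eqref{two} and the interior H\"older estimate for second derivatives, every sequence $r\to0$ has a subsequence along which $u_r$ converges in $C^2_{\rm loc}(\R^2)$ to a solution $v$. By \eqref{two} again, the corresponding rescalings of $\chi$ subconverge to a quasiconformal map $\chi_\infty$ fixing $0$, and $\partial v=\chi_\infty^{j-1}$. So $Dv$ is locally injective away from $0$. By the case $j=2$, applied to $v$, we have $D^2v\neq0$ there.

Consequently, for small $r$, the Hessians of $u_r$ on $\{1/2\leq|x|\leq2\}$ stay in a compact set of indefinite matrices. Schauder estimates then give
$$
|D^iu(x)|\leq C_i|x|^{a_j-i}\quad\hbox{for small }x\neq0\hbox{ and every }i.
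$$
Since $a_j\geq m+\gamma$, it follows that $u\in C^{m,\gamma}$ near $0$.

Finally, $V_3$ is $C^2$ at the origin, so it is a solution in $\R^2$. It is homogeneous of degree $m+\gamma$, so any of the better regularities in the statement would make it a homogeneous polynomial. It would then be odd or even. It is not odd, because $M$ and $-M$ cannot both be nonzero zeros of the operator when $\Lambda>\lambda$. If it were even, $\phi_3$ would have periods $\pi$ and $2\pi/3$, and hence period $\pi/3$. It would then have exactly one simple zero per period, which is impossible.
\end{proof}

\end{document}
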